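\documentclass[12pt,onecolumn,draftcls]{IEEEtran}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LPL}{\mathrm{LPL}}
\newcommand{\ZG}{\mathrm{ZG}}

\begin{document}

\title{On the non-existence of linear perfect Lee codes: A short proof of Qureshi's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to the Golomb-Welch conjecture, $\Z^n$ contains no $e$-perfect Lee code when $n\geq 3$ and $e\geq 2$. In 2018 Qureshi proved that if $e$ has a ternary digit $1$ outside the unit place, then no linear code of this kind exists for the dimensions $n$ in an explicit arithmetic progression. His proof uses a prime-power version of Lucas' theorem and several computer calculations, and the recent proofs of the whole conjecture are long. We give a short, self-contained proof that can be checked by hand. It rests on two facts. First, the second moment of a Lee ball is half the difference of the volumes of two Lee balls. Second, one congruence between power series shows how these volumes change modulo $9$ when a ternary digit is appended. Our progressions contain the original ones, and the classification of the Zhang-Ge sets follows at once.
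\end{abstract}

\section{Introduction and Preliminaries}

The Lee ball of radius $e$ in $\Z^n$ is $B^n(e)=\{b\in\Z^n: |b_1|+\cdots+|b_n|\leq e\}$. A subgroup $C\subseteq\Z^n$ is a \emph{linear $e$-perfect Lee code} if the translates $c+B^n(e)$, $c\in C$, partition $\Z^n$. Equivalently, $B^n(e)$ is a set of coset representatives for $C$. As in \cite{Qureshi}, we write $\LPL(n,e)$ for the set of these codes. The volume and the second moment of the ball are
$$k(n,e)=\#B^n(e),\qquad p(n,e)=\sum_{b\in B^n(e)}b_1^2,$$
with $k(0,e)=1$. The base-$3$ digits of $n$ and $e$ are denoted by $n_j$ and $e_j$, so that $e=\sum_{j\geq0}e_j3^j$. We let $\delta_3(e)$ be the largest $j$ with $e_j=1$, and put $\delta_3(e)=\infty$ if there is none.

Golomb and Welch \cite{GW70} conjectured that perfect Lee codes, linear or not, do not exist for $n\geq3$ and $e\geq2$; the work up to 2018 is surveyed in \cite{HK18}. Kim \cite{Kim17} introduced a power sum method for $e=2$, and Zhang and Ge \cite{ZG17} obtained a criterion in terms of $k(n,e)$ and $p(n,e)$, which they applied to $e=3,4$. Qureshi \cite{Qureshi} removed a squarefreeness hypothesis from this criterion. He then proved that $\LPL(n,e)=\emptyset$ on an explicit progression of dimensions whenever $1\leq\delta_3(e)<\infty$, a condition that holds for almost all $e$. His argument controls $p(n,e)$ by inductions on digits and $k(n,e)$ by the Davis-Webb theorem \cite{DW90}. It needs a separate periodicity statement, and each of its four cases ends in a numerical verification.

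Later, Leung and Zhou \cite{LZ20} settled the linear case for $e=2$, and Xiao and Zhou \cite{XZ26} excluded by computation a positive proportion of the dimensions for each $3\leq e\leq50$. In October 2026 Chen, Huang and Luo posted proofs of the conjecture for linear codes \cite{CHL1} and for arbitrary codes \cite{CHL2}. These results contain Qureshi's non-existence theorem. Their proofs combine earlier exclusions with boundary identities, moment inequalities and the treatment of many exceptional parameters. Our contribution is a short proof of Qureshi's theorem, which quotes no previous result on Lee codes or on binomial coefficients.

The paper has three further sections. In Section~\ref{SecZG} we recall the Zhang-Ge criterion with its proof, express $p(n,e)$ through $k(n,e)$ (Lemma~\ref{LemIdentities}), and find the effect of appending a digit (Lemma~\ref{LemDigit}). In Section~\ref{SecMain} we read the digits of $n$ from left to right and obtain the main theorem (Theorem~\ref{ThMain}), together with the classification of the Zhang-Ge sets (Theorem~\ref{ThClass}). Section~\ref{SecQ} is not needed for these results. It gives a brief derivation of the other result of \cite{Qureshi}, the polynomial criterion.

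\section{The Zhang-Ge condition and the volumes of Lee balls}\label{SecZG}

\subsection{The criterion of Zhang and Ge}

\begin{definition}
For $e\geq1$, the Zhang-Ge set $\ZG(e)$ consists of the integers $n\geq1$ such that $k(n,e)\equiv\pm3\pmod 9$ and $p(n,e)\equiv0\pmod 3$.
\end{definition}

The following statement and its proof come from \cite[Theorem~7]{ZG17} and \cite[Theorem~3]{Qureshi}. The passage to the quotient group goes back to \cite{HA12}, and its projection onto a group of prime order to \cite{QCC18}.

\begin{theorem}\label{ThZG}
There is no linear $e$-perfect Lee code in $\Z^n$ for $n\in\ZG(e)$.
\end{theorem}

\begin{proof}
Write $k(n,e)=3m$ with $3\nmid m$, and suppose that $C\in\LPL(n,e)$. The abelian group $\Z^n/C$ has order $3m$, so it maps onto $\Z_3=\Z/3\Z$. Hence some linear form $f(b)=\sum_i w_ib_i$, with $w_i\in\Z_3$, takes each value exactly $m$ times on $B^n(e)$. The ball is invariant under permuting coordinates and under changing the sign of any coordinate. Thus the sum of $b_ib_j$ over the ball is $p(n,e)$ if $i=j$ and $0$ otherwise. In $\Z_3$ we get
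$$2m=\sum_{b\in B^n(e)}f(b)^2=p(n,e)\sum_{i=1}^n w_i^2=0,$$
which contradicts $3\nmid m$.
\end{proof}

\subsection{Two identities for $k(n,e)$ and $p(n,e)$}

We work in $\Z[[x]]$. Put $u(x)=\sum_{j\in\Z}x^{|j|}=(1+x)/(1-x)$. Each coordinate contributes one factor $u(x)$ to the count of points by their Lee weight, which gives Post's formula \cite{Post75}
$$K_n(x):=\sum_{e\geq0}k(n,e)x^e=\frac{u(x)^n}{1-x}.$$
We use this formula also as the definition of $K_{-1}$ and $k(-1,e)$. These will only occur multiplied by zero.

\begin{lemma}\label{LemIdentities}
For every $e\geq0$,
\begin{align}
2p(n,e)&=k(n+2,e)-k(n,e) &&(n\geq1),\label{EqMoment}\\
(n+1)\,k(n+1,e)&=(2e+1)\,k(n,e)+n\,k(n-1,e) &&(n\geq0).\label{EqRec}
\end{align}
\end{lemma}

\begin{proof}
Since $\sum_{j\in\Z}j^2x^{|j|}=2x(1+x)/(1-x)^3=\frac12u(u^2-1)$, we have
$$\sum_{e\geq0}2p(n,e)x^e=u(u^2-1)K_{n-1}=K_{n+2}-K_n .$$
For (\ref{EqRec}), differentiate $K_n=(1+x)^n(1-x)^{-n-1}$ to get
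$$K_n+2xK_n'=\Bigl(1+\frac{2(n+1)x}{1-x}+\frac{2nx}{1+x}\Bigr)K_n=\bigl((n+1)u-nu^{-1}\bigr)K_n=(n+1)K_{n+1}-nK_{n-1},$$
and compare the coefficients of $x^e$.
\end{proof}

The numbers $k(n,e)$ are the Delannoy numbers, and (\ref{EqRec}) is their classical three-term recurrence. Equation (\ref{EqMoment}) is another form of the formula $p(n,e)=2\sum_{i\leq e}(e-i)k(n,i)$, which is recorded in \cite{XZ26} and attributed there to Qureshi. In the form (\ref{EqMoment}), it makes a separate study of $p(n,e)$ unnecessary.

\subsection{Congruences for $k(n,e)$ modulo $3$ and $9$}

The next proof uses the standard device of comparing $u(x)^3$ with $u(x^3)$. For other congruences modulo powers of $3$ obtained from generating functions, including those for the central numbers $k(n,n)$, see \cite{KM13}.

\begin{lemma}\label{LemDigit}
Let $N,E\geq0$ and $e=3E+r$ with $r\in\{0,1,2\}$. Put $t=2e+1$, $A=k(N,E)$ and $D=N\,k(N-1,E)$. Then
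\begin{equation}\label{EqMod3}
k(3N,e)\equiv A,\qquad k(3N+1,e)\equiv tA,\qquad k(3N+2,e)\equiv-(t^2+1)A\pmod 3.
\end{equation}
Moreover, there is an integer $\alpha\equiv1\pmod3$ such that
\begin{align}
k(3N,e)&\equiv\alpha A-3tD &&\pmod 9,\label{EqZero}\\
(3N+1)\,k(3N+1,e)&\equiv\alpha tA+3(t^2-1)D &&\pmod 9.\label{EqOne}
\end{align}
\end{lemma}

\begin{proof}
Put $y=x^3$. From $(1+x)^3=1+y+3(x+x^2)$ and $(1-x)^3=1-y-3(x-x^2)$ we get
$$u(x)^3\equiv u(y)(1+3g)\pmod 9,\qquad\text{where}\quad g=\frac{x+x^2}{1+y}+\frac{x-x^2}{1-y}=\frac{2x(1-x^4)}{1-y^2}.$$
Note that
$$(1+x+x^2)\,g=\frac{2(x+x^2+y+xy)}{1+y}=(1+x)^2-\frac{1-x^2}{u(y)}.$$
Since $1/(1-x)=(1+x+x^2)/(1-y)$ and $(1+3g)^N\equiv1+3Ng\pmod 9$, it follows that
\begin{align*}
K_{3N}(x)&\equiv(1+x+x^2)(1+3Ng)K_N(y)\\
&=\bigl(1+x+x^2+3N(1+x)^2\bigr)K_N(y)-3N(1-x^2)K_{N-1}(y)\pmod 9.
\end{align*}
The coefficient of $x^r$ in $1-x^2$ is $1-r\equiv t\pmod3$. Comparing the coefficients of $x^e=x^ry^E$ therefore gives (\ref{EqZero}), with $\alpha=1+3N\binom2r$.

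The first congruence in (\ref{EqMod3}) is (\ref{EqZero}) modulo $3$. The other two follow from it by (\ref{EqRec}) with $n=3N$ and $n=3N+1$. Finally, (\ref{EqRec}) gives
$$(3N+1)\,k(3N+1,e)=t\,k(3N,e)+3N\,k(3N-1,e).$$
By (\ref{EqZero}), and by the last congruence of (\ref{EqMod3}) for $N-1$ if $N\geq1$, the right side is congruent modulo $9$ to $\alpha tA-3t^2D-3(t^2+1)D\equiv\alpha tA+3(t^2-1)D$.
\end{proof}

As a by-product we recover the known pattern of the Delannoy numbers modulo $3$; see \cite{SC90} and \cite[Lemma~2]{Qureshi}.

\begin{corollary}\label{CorDigits}
The number $k(n,e)$ is a multiple of $3$ if and only if $n_j=e_j=1$ for some $j$.
\end{corollary}

\begin{proof}
In (\ref{EqMod3}), $t$ is a multiple of $3$ exactly when $r=1$, and $t^2+1$ never is. Now use induction on the number of digits, starting from $k(0,0)=1$.
\end{proof}

\section{Non-existence results and the classification of the Zhang-Ge sets}\label{SecMain}

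\subsection{Progressions contained in $\ZG(e)$}

\begin{proposition}\label{PropMain}
Let $d=\delta_3(e)$ satisfy $1\leq d<\infty$. A positive integer $n$ belongs to $\ZG(e)$ in each of the following cases:
\begin{itemize}
\item[(a)] $e_{d-1}\neq1$ and $n\equiv3^{d+1}+3^d\pmod{3^{d+2}}$;
\item[(b)] $e_{d-1}=1$ and $n\equiv3^d\pmod{3^{d+2}}$;
\item[(c)] $d\geq2$ and $n\equiv3^d+3^{d-1}\pmod{3^{d+2}}$.
\end{itemize}
\end{proposition}

\begin{proof}
The digits $n_{d+1}n_dn_{d-1}$ are $110$, $010$ and $011$ in the three cases, and all lower digits of $n$ are zero. In every case, $n$ and $n+2$ both have the digit $1$ in position $d$. By Corollary~\ref{CorDigits} and (\ref{EqMoment}), $3$ divides $k(n,e)$, $k(n+2,e)$ and $p(n,e)$. It remains to show that $9\nmid k(n,e)$.

From now on all congruences are modulo $3$. Put $N_j=\lfloor n/3^j\rfloor$, $E_j=\lfloor e/3^j\rfloor$ and
$$t_j=2E_j+1,\qquad A_j=k(N_j,E_j),\qquad D_j=N_j\,k(N_j-1,E_j).$$
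Then $t_j\equiv0$ if and only if $e_j=1$. By Corollary~\ref{CorDigits}, $A_j\equiv0$ if and only if $j\leq d$, and for these $j$ we write $A_j=3a_j$. We must prove that $a_0\not\equiv0$. Observe that
\begin{equation}\label{EqD}
D_j\equiv n_jA_{j+1}\qquad(j\leq d+1).
\end{equation}
Indeed, either $n_j=0$ and $N_j\equiv0$, or $n_j=1$ and (\ref{EqMod3}) applies to $N_j-1=3N_{j+1}$.

Apply (\ref{EqZero}) or (\ref{EqOne}) with $(N,E,r)=(N_{j+1},E_{j+1},e_j)$, and divide by $3$. For $j=d$, where $t_d=3t_{d+1}$, this gives $a_d\equiv t_{d+1}A_{d+1}-D_{d+1}$. For $j<d$ it gives
\begin{equation}\label{EqStep}
a_j\equiv\begin{cases}
a_{j+1}-t_jD_{j+1}&\text{if }n_j=0,\\
t_ja_{j+1}+(t_j^2-1)D_{j+1}&\text{if }n_j=1.
\end{cases}
\end{equation}

\emph{Position $d$.} We have $t_{d+1}\not\equiv0$. In cases (b) and (c), $D_{d+1}\equiv0$, so $a_d\equiv t_{d+1}A_{d+1}\not\equiv0$. In case (a), (\ref{EqMod3}) and (\ref{EqD}) give $a_d\equiv(t_{d+1}^2-1)A_{d+2}\equiv0$.

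\emph{Position $d-1$.} We have $D_d\equiv A_{d+1}\not\equiv0$. So in each case exactly one of the two terms in (\ref{EqStep}) vanishes: in (a) because $a_d\equiv0$ and $t_{d-1}\not\equiv0$; in (b) because $a_d\not\equiv0$ and $t_{d-1}\equiv0$; and in (c) because $a_d\not\equiv0$ and exactly one of $t_{d-1}$ and $t_{d-1}^2-1$ is a multiple of $3$. Hence $a_{d-1}\not\equiv0$.

\emph{Positions $j\leq d-2$.} Here $n_j=0$ and $D_{j+1}\equiv n_{j+1}A_{j+2}\equiv0$, so $a_j\equiv a_{j+1}$. Therefore $a_0\equiv a_{d-1}\not\equiv0$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{ThMain}
The radii $e$ with $1\leq\delta_3(e)<\infty$ form a set of density $1$. For each of them, $\LPL(n,e)$ is empty for infinitely many $n$. More precisely, with $d=\delta_3(e)$, it is empty for all positive integers $n$ such that
\begin{itemize}
\item $n\equiv12\pmod{27}$, if $d=1$ and $e\equiv3,5\pmod9$;
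\item $n\equiv3\pmod{27}$, if $d=1$ and $e\equiv4\pmod9$;
\item $n\equiv3^d+3^{d-1}\pmod{3^{d+2}}$, if $d\geq2$.
\end{itemize}
\end{theorem}

\begin{proof}
The three items cover all the radii in question. They follow from Theorem~\ref{ThZG} and cases (a), (b) and (c) of Proposition~\ref{PropMain}, respectively. Among the integers $0\leq e<3^h$, exactly $3\cdot2^{h-1}$ have no digit $1$ outside the unit place. So only $O(X^{\log_32})$ radii $e\leq X$ are left out.
\end{proof}

\begin{remark}
Theorem~\ref{ThMain} contains \cite[Theorem~6 and Proposition~10]{Qureshi}. The residues there are the same, with our last item split into $d=2$ and $d\geq3$. The moduli there are $3^{\max\{4,\ell\}}$, $3^{\max\{3,\ell\}}$ and $3^{\max\{d+2,\ell\}}$, where $\ell$ is the number of ternary digits of $e$. Each is a multiple of the corresponding modulus above.
\end{remark}

We also obtain the classification in \cite[Theorem~5]{Qureshi}.

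\begin{theorem}\label{ThClass}
The set $\ZG(e)$ is infinite if $1\leq\delta_3(e)<\infty$, and empty otherwise.
\end{theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{PropMain}. If $n\in\ZG(e)$, then $3$ divides both $k(n,e)$ and $k(n+2,e)$ by (\ref{EqMoment}). By Corollary~\ref{CorDigits}, each of $n$ and $n+2$ shares a digit $1$ with $e$. Their unit digits differ, so $e_j=1$ for some $j\geq1$.
\end{proof}

\section{Other primes: the polynomial criterion}\label{SecQ}

Let $B\subseteq\Z^n$ be a finite set that is invariant under permuting coordinates and under changing the sign of any coordinate. Put $Q_B^h(w)=\sum_{b\in B}(b_1w_1+\cdots+b_nw_n)^{2h}$ and $S_j(w)=\sum_iw_i^j$. For a partition $\pi$ of the set $\{1,\ldots,2h\}$ into $|\pi|=\ell$ blocks of sizes $\lambda_1,\ldots,\lambda_\ell$, let $M(\pi)=\sum_{b\in B}b_1^{\lambda_1}\cdots b_\ell^{\lambda_\ell}$, or $M(\pi)=0$ if $\ell>n$. Note that $M(\pi)=0$ if some block has odd size. Define
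$$p_h(B)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\,M(\pi).$$
Grouping the partitions by their block sizes shows that this is the number so denoted in \cite{Qureshi}. The following proof keeps the final step of \cite{Qureshi}. It replaces the symmetric function expansions by one M\"obius inversion, in the manner of Doubilet \cite{Doubilet72}.

\begin{theorem}[{\cite[Theorem~7]{Qureshi}}]\label{ThQ}
Let $q$ be an odd prime and $|B|=qm$ with $q\nmid m$. Suppose that $q\nmid p_h(B)$ for $1\leq h<(q-1)/2$ and that $q\mid p_{(q-1)/2}(B)$. Then $B$ does not tile $\Z^n$ by a lattice.
\end{theorem}

\begin{proof}
Write $\sigma\leq\pi$ if $\sigma$ refines $\pi$, and define integers $c(\sigma)$ by $M(\pi)=\sum_{\sigma\leq\pi}c(\sigma)$. By M\"obius inversion, $c(\sigma)=\sum_{\pi\leq\sigma}\mu(\pi,\sigma)M(\pi)$. If $\sigma$ has an odd block, so do all its refinements, and $c(\sigma)=0$. For the one-block partition $\hat1$ we have $\mu(\pi,\hat1)=(-1)^{|\pi|-1}(|\pi|-1)!$ by \cite[Example~3.10.4]{Stanley}, so $c(\hat1)=p_h(B)$. For a map $i:\{1,\ldots,2h\}\to\{1,\ldots,n\}$, let $\ker i$ be the partition into its non-empty fibres. Then
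$$Q_B^h(w)=\sum_iM(\ker i)\,w_{i(1)}\cdots w_{i(2h)}=\sum_\sigma c(\sigma)\prod_{V\in\sigma}S_{|V|}(w).$$
Thus $Q_B^h-p_h(B)S_{2h}$ is an integer polynomial in $S_2,S_4,\ldots,S_{2h-2}$ with no constant term.

As in Theorem~\ref{ThZG}, a lattice tiling yields $w\in\Z_q^n$ such that $\sum_iw_ib_i$ takes each value of $\Z_q$ exactly $m$ times on $B$. Then $Q_B^h(w)=m\sum_{z\in\Z_q}z^{2h}$, which is $0$ for $0<2h<q-1$ and $-m$ for $2h=q-1$. By induction, $S_{2h}(w)=0$ for $0<2h<q-1$. Hence $-m=p_{(q-1)/2}(B)S_{q-1}(w)=0$ in $\Z_q$, a contradiction.
\end{proof}

\begin{remark}
The arXiv version of \cite{Qureshi} assumes only permutation invariance and $B=-B$, but its proof changes the sign of a single coordinate. The stronger hypothesis, which all $\ell_p$-balls satisfy, cannot be dropped. Let $B\subseteq\Z^2$ consist of $(0,0)$, $\pm(5,5)$ and the points $\pm(j,0)$, $\pm(0,j)$ with $j=1,3,4$. Then $|B|=15$ and $p_1(B)=\sum_{b\in B}b_1^2=102\equiv0\pmod 3$, yet $b\mapsto b_1+7b_2$ maps $B$ bijectively onto $\Z_{15}$.
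\end{remark}

\end{document}
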